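\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\Om}{\Omega}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title[Correlations in the stochastic model for wave turbulence]
{Correlations in the stochastic model for wave turbulence:
a short proof of the Dymov--Kuksin estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
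We consider the damped and randomly driven cubic NLS equation with a small
viscosity $\nu$ on a torus of large period $L$, and the formal expansion of its
solution in the amplitude. Dymov and Kuksin estimated the correlations between
the terms of this expansion, in all orders. We give a short proof of their
estimate, working directly with the lattice sums. The proof also shows that the
$L$-dependent error terms in the estimate may be dropped as soon as
$L\ge\nu^{-1}$.
\end{abstract}

\maketitle

\section{Introduction and results}

This note concerns the Zakharov--L'vov model \cite{ZL} for wave turbulence, that
is, the cubic nonlinear Schr\"odinger equation (NLS) on a large torus with
dissipation and a random force. In \cite{DK1} Dymov and Kuksin derived a wave
kinetic equation for the quadratic truncation of its formal solution. To control
the higher order terms, they proved in \cite{DK2} an upper bound for
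correlations of every order. Our purpose is to give a much shorter proof of that
bound, using only Wick's formula, Euler's theorem on walks in graphs and Poisson
summation.

The present section contains the statement and a comparison with earlier work.
The argument is outlined in Section~\ref{s:prel} and carried out in
Sections~\ref{s:diag} and \ref{s:est}. One counting lemma is checked in
Section~\ref{s:add}. For background on wave turbulence see \cite{ZLF,Naz}.

\subsection{The setting}
Let $d\ge1$, $L\ge1$ and $0<\nu\le1/2$. In the slow time $\tau$ the model reads
\[
\dot u+\ii\nu^{-1}\Delta u-\ii\rho\big(|u|^2-2\|u\|^2\big)u=-\mathfrak A u+\dot\eta,
\qquad x\in\R^d/L\Z^d,
\]
where $\Delta=(2\pi)^{-2}\sum_j\partial^2_{x_j}$ and $\|u\|^2=L^{-d}\int|u|^2dx$.
Write $u=L^{-d/2}\sum_s v_se^{2\pi\ii s\cdot x}$ with $s\in\Z^d_L=L^{-1}\Z^d$.
The operator $\mathfrak A$ multiplies $v_s$ by $\ga_s=\ga^0(|s|^2)$, where
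$\ga^0\ge1$ is smooth, and $\ga^0$ and all its derivatives grow at most
polynomially. The Fourier coefficients of $\eta$ are $b(s)\beta_s(\tau)$. Here
$b$ is a Schwartz function on $\R^d$, and the real and imaginary parts of the
$\beta_s$ are independent standard Wiener processes. Thus
\be\label{eq}
\dot v_s+(\ga_s-\ii\nu^{-1}|s|^2)v_s
=\ii\rho L^{-d}\!\!\sum_{s_1+s_2=s_3+s}\!\!
(1-\de^{s_1}_s-\de^{s_2}_s)\,v_{s_1}v_{s_2}\bar v_{s_3}+b(s)\dot\beta_s ,
\ee
where the two Kronecker symbols account for the term $2\|u\|^2u$. We impose the
condition $v(-T)=0$, where $0\le T\le\infty$, and expand the solution formally:
\[
v_s=v_s^{(0)}+\rho\, v_s^{(1)}+\rho^2v_s^{(2)}+\dots
\]
The coefficients are given by \eqref{v0} and \eqref{duh} below.

\subsection{The result}
Put
\[
\Lambda_N(\nu)=\nu^{\min(\lceil N/2\rceil,d)}\chi^N_d(\nu),\qquad
\chi_d^N(\nu)=\begin{cases}\ln\nu^{-1},&(N,d)=(2,1)\text{ or }(3,2),\\
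1,&\text{otherwise.}\end{cases}
\]
The symbol $C^\#(s)$ stands for a positive continuous function on $\R^d$ that
decays faster than any power of $|s|$ and does not depend on
$\nu,L,T,\tau_1,\tau_2$. The following is Theorem~1.1 of \cite{DK2}.

\begin{theorem}[Dymov--Kuksin]\label{t:DK}
Let $m,n\ge0$ and $N=m+n$. If $d\ge2$, then for all $s\in\Z^d_L$ and
$\tau_1,\tau_2\ge-T$,
\[
\big|\EE\, v_s^{(m)}(\tau_1)\bar v_s^{(n)}(\tau_2)\big|
\le C^\#(s)\big(\nu^{-2}L^{-2}+\Lambda_N(\nu)\big).
\]
If $d=1$, the same holds with $C^\#(s)L^{-1}$ added to the right-hand side.
\end{theorem}

We prove it in a sharper form.

\begin{theorem}\label{t:main}
Let $d\ge1$, $m,n\ge0$ and $N=m+n$. Then for all $s\in\Z^d_L$ and
$\tau_1,\tau_2\ge-T$,
\[
\big|\EE\, v_s^{(m)}(\tau_1)\bar v_s^{(n)}(\tau_2)\big|\le
\begin{cases}
C^\#(s)\,\Lambda_N(\nu)&\text{if }\ \nu L\ge1,\\
C^\#(s)&\text{if }\ \nu L<1.
\end{cases}
\]
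\end{theorem}

Theorem~\ref{t:DK} follows, since $\nu^{-2}L^{-2}>1$ in the second case. Note
that Theorem~\ref{t:DK} itself gives the bound $C^\#(s)\Lambda_N$ only when $L$
is at least of order $\nu^{-1}\Lambda_N^{-1/2}$.

Expansions in Feynman diagrams are the usual tool in this subject; see
\cite{EY} for the linear equation with a random potential, \cite{LS,DH} for NLS
with random data, and \cite{DKMV,GH} for the present model. The oscillatory
integrals of \cite{DK2} were studied further in \cite{Dym1}. In \cite{Dym2}
diagrams are replaced by an induction on cumulants, but for the resonant equation
obtained after the limit $\nu\to0$. We know of no proof of Theorem~\ref{t:DK}
other than the original one.

\subsection{Discussion of the proof}
The argument of \cite{DK2} has four parts (section numbers refer to the extended
version).
\begin{enumerate}
\item The diagonal part of the nonlinearity is removed. This is justified with a
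second class of diagrams and a procedure that regularises them (Section~8.6).
\item Each diagram is parametrised by means of a Hamilton cycle in an auxiliary
graph (Sections~3--5).
\item Sums are replaced by integrals, using a theorem from \cite{DK1}. This step
produces the term $\nu^{-2}L^{-2}$.
\item The integrals are estimated by diagonalising a time-dependent quadratic
form and bounding its two leading eigenvalues from below. An induction on
diagonal blocks then removes an extra logarithm (Sections~6--7).
\end{enumerate}
We do not need (1) or (3), and we obtain (2) from Euler's theorem and a
telescoping sum. The main change is in (4). The phase is \emph{linear} in a
suitably chosen group of the summation variables, so one application of Poisson
summation in these variables and a count of lattice points give all the decay
that is required.

Several ingredients are borrowed. The coordinates $z$, the matrix $\al$ and the
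formula for the phase in Section~\ref{s:coord} are due to Dymov and Kuksin; their
Hamilton cycle becomes our Euler walk when each of their blocks is contracted to
a point. The splitting of $\al$ into connected components and the final
comparison of exponents also follow \cite[Section~7.2]{DK2}. Graphs with one
vertex per interaction are the ``molecules'' of \cite{DH}, and the diagonal term
is kept as a coefficient of the nonlinearity in \cite{DH,Dym2} too. The smallness
of diagrams with crossings is familiar from \cite{EY}. Summing in one variable
and counting in the other is the classical way to treat bilinear exponential
sums, see \cite[Chapter~2]{Vau}.

As in \cite{DK2}, the diagrams are estimated one at a time. So we say nothing
about the cancellations between them which are the subject of
\cite[Problem~8.3]{DK2}.

\medskip\noindent{\bf Notation.}
We write $\ii=\sqrt{-1}$ and $\br x=1+|x|$. The positive constants $C,c$ may
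change from line to line. They depend only on $d,m,n,b,\ga^0$, on the order
$\kappa$ of a derivative and on an exponent of decay $K$, where these are
present. A bound by $C\br s^{-K}$ for every $K$ is the same as a bound by
$C^\#(s)$.\footnote{If $f(r)=\inf_KC_K(1+r)^{-K}$, take
$C^\#(s)=e^{-|s|}+\int_{|s|-1}^{|s|}f(\max(r,0))\,dr$.}

\section{Preliminaries and outline of the proof}\label{s:prel}

\subsection{The terms of the expansion}
By \eqref{eq},
\be\label{v0}
v_s^{(0)}(\tau)=b(s)\int_{-T}^\tau e^{(\ii\nu^{-1}|s|^2-\ga_s)(\tau-l)}\,d\beta_s(l),
\ee
and for $m\ge1$
\be\label{duh}
\begin{split}
v_s^{(m)}(\tau)=\ii L^{-d}&\sum_{m_1+m_2+m_3=m-1}\
\int_{-T}^\tau dl\ e^{(\ii\nu^{-1}|s|^2-\ga_s)(\tau-l)}\\
&\times\sum_{s_1+s_2=s_3+s}(1-\de^{s_1}_s-\de^{s_2}_s)\,
\big(v^{(m_1)}_{s_1}v^{(m_2)}_{s_2}\bar v^{(m_3)}_{s_3}\big)(l).
\end{split}
\ee
The processes $v^{(0)}_k$ are centred, Gaussian and independent. By the It\^o
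isometry, $\EE v_k^{(0)}(t)v_k^{(0)}(t')=0$ and
\be\label{cov}
\begin{gathered}
\EE v_k^{(0)}(t)\bar v_k^{(0)}(t')=e^{\ii\nu^{-1}(t-t')|k|^2}B_k(t,t'),\\
B_k(t,t')=\frac{|b(k)|^2}{\ga_k}\big(e^{-\ga_k|t-t'|}-e^{-\ga_k(t+t'+2T)}\big)
\end{gathered}
\ee
for $t,t'\ge-T$; the last exponential is absent if $T=\infty$. This proves
Theorem~\ref{t:main} for $N=0$, and from now on $N\ge1$.

Since $\ga_k\ge1$ and $t+t'+2T\ge|t-t'|$, for all $k\in\R^d$, $\kappa$ and $K$ we
have
\be\label{kern}
\begin{split}
\big|\partial_k^\kappa e^{-\ga_k|t-t'|}\big|&\le C\br k^{A(\kappa)}e^{-|t-t'|/2},\\
\big|\partial_k^\kappa B_k(t,t')\big|&\le C\br k^{-K}e^{-|t-t'|/2},
\end{split}
\ee
with some exponents $A(\kappa)$.

\subsection{Three classical facts}
{\it Wick's formula} \cite{Jan}. Let $X_a,Y_a$, $0\le a\le N$, be centred jointly
Gaussian complex variables with $\EE X_aX_{a'}=\EE Y_aY_{a'}=0$ for all $a,a'$.
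Then $\EE\prod_aX_aY_a=\sum_\pi\prod_a\EE X_aY_{\pi(a)}$, where $\pi$ runs over
all permutations.

\smallskip
{\it Euler's theorem} \cite[Chapter~1]{BG}. Consider a finite directed graph,
possibly with loops and multiple edges, which is connected when the directions
are ignored. Suppose that one vertex has one more outgoing than incoming edge,
another has one more incoming than outgoing edge, and at all other vertices the
two numbers agree. Then there is a directed walk from the first of these vertices
to the second which uses every edge exactly once.

\smallskip
{\it Poisson summation.} If $f$ is a Schwartz function on $\R^D$ and
$\hat f(\theta)=\int f(x)e^{-\ii\theta\cdot x}dx$, then for $\xi\in\R^D$
\be\label{poisson}
L^{-D}\sum_{x\in\Z^D_L}f(x)e^{\ii\xi\cdot x}=\sum_{\mu\in2\pi L\Z^D}\hat f(\mu-\xi).
\ee

\subsection{Outline of the proof of Theorem~\ref{t:main}}
{\it Step 1.} The correlation is a finite sum over directed graphs with $N$
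vertices, which carry times $l_1,\dots,l_N$. An Euler walk passes twice through
the vertex $j$, and the momentum jumps there first by $z_j$ and then by $-z_j$.
In the variables $z_j$ the phase is a sum of terms
$\pm2\nu^{-1}(l_i-l_j)\,z_i\cdot z_j$, one for each pair of vertices whose visits
alternate.

{\it Step 2.} Join $i$ and $j$ if their visits alternate. If some vertex remains
isolated, the diagram is $O(L^{-d})$. Otherwise each connected component gains
the factor $(1+|l_i-l_j|/\nu)^{-d}$, for any one of its joined pairs $i,j$. It
remains to integrate these factors in time.

\section{Feynman diagrams and formula for the correlations}\label{s:diag}

\subsection{The diagrams}
Start from the product $v_s^{(m)}(\tau_1)\bar v_s^{(n)}(\tau_2)$. Draw two
\emph{roots}, carrying the times $\tau_1$ and $\tau_2$, and say that they
\emph{own} the first and the second factor respectively. As long as a factor
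$v_k^{(m')}$ or $\bar v_k^{(m')}$ with $m'\ge1$ is present, replace it by one
term $(m_1,m_2,m_3)$ of \eqref{duh} or of the conjugate formula, and draw a new
\emph{vertex}. This vertex carries the new integration time and owns the three
new factors. Join it to the owner of the replaced factor by a \emph{Duhamel edge}
with momentum $k$.

Each replacement lowers the sum of the upper indices by one. So the process ends
with $N$ vertices, carrying times $l_1,\dots,l_N\ge-T$, and with $N+1$ factors
$v^{(0)}$ and $N+1$ factors $\bar v^{(0)}$. The momentum of a Duhamel edge is a
signed sum of the indices of the final factors descending from it. All sums and
integrals converge absolutely in the mean, because
$\EE|v_k^{(0)}|^{2N+2}\le C|b(k)|^{2N+2}$, $\sum_k|b(k)|<\infty$ and $\ga_k\ge1$.

Now take the expectation by Wick's formula. In a given pairing, two paired
factors $v^{(0)},\bar v^{(0)}$ must have the same index $k$. Join their owners by
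a \emph{Wick edge} with momentum $k$; this is a loop if the owners coincide.
Finally, direct every edge towards the owner of a non-conjugated factor and away
from the owner of a conjugated one.

The correlation is thus a sum over diagrams, whose number depends only on $m,n$.
The value of a diagram is the product of the contributions listed in (b) and (c)
below, summed over the momenta and integrated over the times.

\smallskip
(a) The root $\tau_2$ has a single edge, which is outgoing, and the root $\tau_1$
has a single edge, which is incoming. Both have momentum $s$.

\smallskip
(b) Every vertex has two incoming and two outgoing edges. Indeed, in the notation
of \eqref{duh}, $s_1,s_2$ come in and $s_3,s$ go out, and for the conjugate
formula all four directions are reversed. The incoming momenta $k,k'$ and the
outgoing momenta $h,h'$ are subject to $k+k'=h+h'$, and the vertex contributes
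\be\label{vertex}
\pm\ii L^{-d}\,(1-\de^k_h-\de^{k'}_h).
\ee
The labelling of the edges does not matter here. As $\de^k_h=\de^{k'}_{h'}$ and
$\de^{k'}_h=\de^k_{h'}$, the bracket is unchanged if we exchange $k$ with $k'$,
or $h$ with $h'$, or the two pairs.

\smallskip
(c) By \eqref{duh} and \eqref{cov}, an edge with momentum $k$, directed from time
$t'$ to time $t$, contributes $e^{\ii\nu^{-1}(t-t')|k|^2}g$. For a Wick edge
$g=B_k(t,t')$. For a Duhamel edge $g$ is $e^{-\ga_k|t-t'|}$ times the indicator
of $t'\le t$ or of $t\le t'$.

\smallskip
(d) The diagram is connected. Indeed, Duhamel edges link each vertex to a root.
The two roots lie in one component by (a) and (b), since in any component the
total in-degree equals the total out-degree.

\subsection{Change of coordinates}\label{s:coord}
Fix a diagram. By Euler's theorem there is a walk from the root $\tau_2$ to the
root $\tau_1$ which uses each of the $2N+1$ edges once. Number its stops by
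$0,1,\dots,2N+1$. Let $t_r$ be the time at stop $r$, and $k_r$ the momentum of
the edge from stop $r$ to stop $r+1$. The vertex $j$ is visited at two stops
$p_j<q_j$, so that
\[
t_0=\tau_2,\qquad t_{p_j}=t_{q_j}=l_j,\qquad t_{2N+1}=\tau_1 .
\]
Put $I_j=\{r:p_j\le r<q_j\}$, and define a skew-symmetric $N\times N$ matrix
$\al$ by
\[
\al_{ij}=-\al_{ji}=1\quad\text{if}\quad p_i<p_j<q_i<q_j,
\]
all other entries being zero. If $\al_{ij}=0$, the intervals $I_i$ and $I_j$ are
disjoint or nested. For $z=(z_1,\dots,z_N)\in(\R^d)^N$ write
$(\al z)_j=\sum_i\al_{ji}z_i$ and
\be\label{EOm}
\cE(z)=\prod_{j=1}^N\big(1-\de^0_{z_j}-\de^0_{(\al z)_j}\big),\qquad
\Om(l,z)=\sum_{i,j=1}^N\al_{ij}(l_i-l_j)\,z_i\cdot z_j .
\ee

\begin{proposition}\label{p:coord}
The momenta allowed by {\rm(a)} and {\rm(b)} are parametrised bijectively by
$z\in(\Z^d_L)^N$ through
\be\label{kz}
k_r=s+\sum_{j:\,r\in I_j}z_j,\qquad0\le r\le2N.
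\ee
In these coordinates the product of the brackets in \eqref{vertex} equals
$\cE(z)$, and
\be\label{phase}
\sum_{r=0}^{2N}(t_{r+1}-t_r)|k_r|^2=(\tau_1-\tau_2)|s|^2+\Om(l,z).
\ee
\end{proposition}

\begin{proof}
The constraint at the vertex $j$ is $k_{p_j-1}+k_{q_j-1}=k_{p_j}+k_{q_j}$. It
says that the momentum jumps by some vector $z_j$ at stop $p_j$ and by $-z_j$ at
stop $q_j$. Together with $k_0=s$ this is \eqref{kz}, and then $k_{2N}=s$ holds
automatically.

The difference $k_{q_j-1}-k_{p_j}$ is the sum of the jumps strictly between $p_j$
and $q_j$. A vertex $i$ visited there exactly once contributes $\al_{ji}z_i$, and
the other vertices contribute nothing. So this difference is $(\al z)_j$, while
$k_{p_j}-k_{p_j-1}=z_j$. Taking $h=k_{p_j}$ in \eqref{vertex} we get the $j$-th
factor of $\cE$.

Let $\sigma(I)=\sum_{r\in I}(t_{r+1}-t_r)$. By \eqref{kz}, the left-hand side of
\eqref{phase} equals
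\[
(\tau_1-\tau_2)|s|^2+2\sum_j\sigma(I_j)\,s\cdot z_j
+\sum_{i,j}\sigma(I_i\cap I_j)\,z_i\cdot z_j .
\]
The sums $\sigma$ telescope. First, $\sigma(I_j)=t_{q_j}-t_{p_j}=0$, and hence
$\sigma(I_i\cap I_j)=0$ for disjoint or nested intervals. Second, if
$p_i<p_j<q_i<q_j$, then $\sigma(I_i\cap I_j)=t_{q_i}-t_{p_j}=l_i-l_j$. This gives
\eqref{phase}.
\end{proof}

For example, if $N=2$ and the vertices are visited in the order $1,2,1,2$, then
the momenta are $s,\ s+z_1,\ s+z_1+z_2,\ s+z_2,\ s$, and
$\Om=2(l_1-l_2)z_1\cdot z_2$.

\subsection{Final formula}

\begin{theorem}\label{t:formula}
Up to a factor of modulus one, the value of each diagram is
\be\label{J}
J=\int_{\R^N}dl\ L^{-Nd}\sum_{z\in(\Z^d_L)^N}\cE(z)\,F_s(l,z)\,e^{\ii\nu^{-1}\Om(l,z)},
\ee
where $F_s$ is measurable, is smooth in $z\in\R^{Nd}$, and for all $\kappa$ and
$K$ satisfies
\be\label{F}
|\partial_z^\kappa F_s(l,z)|\le C\br s^{-K}\br z^{-K}e^{-c|l|},
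\qquad c=1/(2N).
\ee
\end{theorem}

\begin{proof}
Let $F_s$ be the product of the factors $g$ from (c), with the momenta given by
\eqref{kz} for real $z$, and let $F_s=0$ unless all $l_j\ge-T$. Then \eqref{J}
follows from Proposition~\ref{p:coord}. Denote by $k_*$ the largest of the
$|k_r|$ over the Wick edges. The momenta of the Duhamel edges are signed sums of
those of the Wick edges, so $|k_r|\le Ck_*$ for all $r$. Since $s=k_0$ and
$z_j=k_{p_j}-k_{p_j-1}$, also $|s|+|z|\le Ck_*$. Therefore \eqref{kern} and the
Leibniz rule give, for every $K$,
\[
|\partial_z^\kappa F_s|\le C\br s^{-K}\br z^{-K}
\exp\Big(-\frac12\sum_{r=0}^{2N}|t_{r+1}-t_r|\Big).
\]
The sum in the exponent is at least $\max_j|l_j-\tau_2|$, because the walk starts
at $\tau_2$ and visits every vertex. It remains to shift all the $l_j$ by
$\tau_2$, which does not change $\Om$.
\end{proof}

\section{Main estimate}\label{s:est}

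Theorem~\ref{t:main} follows from Theorem~\ref{t:formula} and the next statement,
in which the diagrams play no further role.

\begin{theorem}\label{t:J}
Let $\al$ be a skew-symmetric $N\times N$ matrix with entries $0,\pm1$, and let
$J$ be defined by \eqref{EOm} and \eqref{J}, where $F_s$ satisfies \eqref{F}.
Then $|J|\le C^\#(s)$. If $\nu L\ge1$, then $|J|\le C^\#(s)\Lambda_N(\nu)$.
\end{theorem}

Fix any $K>Nd$. We repeatedly use the bound
\be\label{riem}
L^{-D}\sum_{x\in\Z^D_L}\br x^{-K}\le C,\qquad D\le Nd,\quad L\ge1 .
\ee
As $|\cE|\le1$, it gives the first assertion at once. From now on $\nu L\ge1$.
Since $\chi^N_d\ge\ln2$, both $\nu^d$ and $\nu^{\lceil N/2\rceil}$ are at most
$C\Lambda_N$.

\subsection{Removing the weight $\cE$}
Consider a set of $z$ on which one of the vectors $z_i$ is a given function of
the others. By \eqref{F} and \eqref{riem} with $D=(N-1)d$, the terms of \eqref{J}
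from this set, with or without the factor $\cE$, contribute at most
\be\label{negl}
C\br s^{-K}L^{-d}\le C\br s^{-K}\nu^d\le C\br s^{-K}\Lambda_N .
\ee
If the $j$-th row of $\al$ vanishes, then the $j$-th factor of $\cE$ is
$-\de^0_{z_j}$. So only the set $\{z_j=0\}$ contributes, and we are done.

Suppose that no row of $\al$ vanishes. Then $\cE=1$ outside the $2N$ sets
$\{z_j=0\}$ and $\{(\al z)_j=0\}$, and \eqref{negl} applies to each of them. So
we may replace $\cE$ by $1$, and it suffices to prove that
\be\label{goal}
\int_{\R^N}|S(l)|\,dl\le C\br s^{-K}\Lambda_N,\qquad
S(l)=L^{-Nd}\sum_zF_s(l,z)\,e^{\ii\nu^{-1}\Om(l,z)} .
\ee

\subsection{Summation over $z$}
Consider the graph on $\{1,\dots,N\}$ in which $i$ and $j$ are adjacent when
$\al_{ij}\ne0$. Let $V_1,\dots,V_M$ be its connected components. Since no row of
$\al$ vanishes, $N_a:=|V_a|\ge2$ for each $a$. Put
$D_a(l)=\max_{i,j\in V_a}|l_i-l_j|$.

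\begin{proposition}\label{p:S}
For every $l\in\R^N$,
\[
|S(l)|\le C\br s^{-K}e^{-c|l|}\prod_{a=1}^M\big(1+D_a(l)/\nu\big)^{-d}.
\]
\end{proposition}

The proof uses the following lemma, which is established in Section~\ref{s:add}.

\begin{lemma}\label{l:count}
Let $P(\xi)=\sum_{\mu\in2\pi L\Z^d}\br{\xi-\mu}^{-d-1}$. Then for all $\la\in\R$,
$\zeta\in\R^d$ and $L\ge1$,
\[
L^{-d}\sum_{y\in\Z^d_L}\br y^{-d-1}P(\la y+\zeta)
\le C\,\frac{(1+|\la|/L)^{2d}}{(1+|\la|)^{d}} .
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:S}]
Fix $l$. As $V_a$ is connected, it contains an adjacent pair $i_a,j_a$ with
$|l_{i_a}-l_{j_a}|\ge D_a(l)/N$. Denote $x_a=z_{i_a}$ and $y_a=z_{j_a}$, and let
$w$ be the collection of the remaining $z_j$, if there are any.

The matrix $\al$ has zero diagonal and does not connect different components.
Hence the phase is linear in $x=(x_1,\dots,x_M)$:
\[
\nu^{-1}\Om=\sum_{a=1}^Mx_a\cdot(\la_ay_a+\zeta_a)+(\text{terms without }x),
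\]
where $\la_a=\pm2(l_{i_a}-l_{j_a})/\nu$ and the vectors $\zeta_a$ depend on $w$,
but not on $x$ or $y$. By \eqref{F}, the Fourier transform of $F_s$ in $x$, taken
at a point $(\theta_1,\dots,\theta_M)$, is bounded by
\[
C\br s^{-K}e^{-c|l|}\br w^{-K}\prod_{a}\br{y_a}^{-d-1}\br{\theta_a}^{-d-1}.
\]
So Poisson summation \eqref{poisson} in $x$ gives
\[
\Big|L^{-Md}\sum_xF_s\,e^{\ii\nu^{-1}\Om}\Big|\le
C\br s^{-K}e^{-c|l|}\br w^{-K}\prod_a\br{y_a}^{-d-1}P(\la_ay_a+\zeta_a).
\]
Sum over each $y_a$ by Lemma~\ref{l:count}, and then over $w$ by \eqref{riem}. We
obtain
\[
|S(l)|\le C\br s^{-K}e^{-c|l|}\prod_a\frac{(1+|\la_a|/L)^{2d}}{(1+|\la_a|)^{d}} .
\]
Since $\nu L\ge1$, we have $|\la_a|/L\le4|l|$, so the numerators are absorbed by
$e^{-c|l|}$ after decreasing $c$. In the denominators
$|\la_a|\ge2D_a(l)/(N\nu)$.
\end{proof}

\subsection{Integration over $l$}
By Proposition~\ref{p:S}, $|S(l)|$ is bounded by $C\br s^{-K}$ times a product of
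functions, each depending only on the times in one component. In $V_a$ take as
variables one of the $l_j$ and its $N_a-1$ differences with the other times. The
vector of these differences has length at most $CD_a(l)$. Integrating out $l_j$
and passing to polar coordinates, we get
\[
\int_{\R^N}|S(l)|\,dl\le C\br s^{-K}\prod_{a=1}^M\Phi_a,\qquad
\Phi_a=\int_0^\infty\frac{r^{N_a-2}e^{-cr}}{(1+r/\nu)^{d}}\,dr .
\]
Splitting the last integral at $r=\nu$, we find
\[
\Phi_a\le C\begin{cases}
\nu^{N_a-1},&N_a\le d,\\
\nu^d\ln\nu^{-1},&N_a=d+1,\\
\nu^d,&N_a>d+1.
\end{cases}
\]
In particular, always $\Phi_a\le C\nu\ln\nu^{-1}$. There are three cases.

\smallskip
(i) All $N_a\le d$. Then $\prod\Phi_a\le C\nu^{N-M}\le C\nu^{\lceil N/2\rceil}$,
because $M\le N/2$.

\smallskip
(ii) Some $N_a>d$, and $M\ge2$. Then
$\prod\Phi_a\le C\nu^d\ln\nu^{-1}\cdot\nu\ln\nu^{-1}\le C\nu^d$.

\smallskip
(iii) $M=1$ and $N>d$. Then $\Phi_1\le C\nu^d$, unless $N=d+1$, when
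$\Phi_1\le C\nu^d\ln\nu^{-1}$. Let $N=d+1$. For $d=1,2$ we have
$\nu^d\ln\nu^{-1}=\Lambda_N$, by the definition of $\chi_d^N$. For $d\ge3$ we
have $\lceil N/2\rceil\le d-1$, so
$\nu^d\ln\nu^{-1}\le\nu^{\lceil N/2\rceil}$.

\smallskip
In every case $\prod\Phi_a\le C\Lambda_N$. This proves \eqref{goal}, and with it
Theorems~\ref{t:J}, \ref{t:main} and \ref{t:DK}. \qed

\section{Addendum: proof of Lemma~\ref{l:count}}\label{s:add}

If $|\la|\le1$, the claim follows from \eqref{riem}, since $P$ is bounded
uniformly in $L\ge1$.

Let $|\la|>1$. Tile $\R^d$ by unit cubes with edges parallel to the axes, and let
$U,U'$ be two of them. We count the pairs $(y,\mu)\in\Z^d_L\times2\pi L\Z^d$ such
that
\[
y\in U,\qquad \la y+\zeta-\mu\in U'.
\]
The point $\mu$ lies in a fixed cube of side $|\la|+1\le2|\la|$, so it takes at
most $(1+|\la|/L)^d$ values. For a given $\mu$ the point $y$ lies in a cube of
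side $1/|\la|$, so it takes at most $(1+L/|\la|)^d$ values. Thus the number of
pairs is at most $L^d|\la|^{-d}(1+|\la|/L)^{2d}$. Summing over $U$ and $U'$, we
bound the left-hand side in the lemma by
\[
|\la|^{-d}(1+|\la|/L)^{2d}\Big(\sum_U\,\sup_{y\in U}\br y^{-d-1}\Big)^2 ,
\]
and the last series converges. \qed

\end{document}
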